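\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\dhyp}{d_{\mathrm{hyp}}}
\newcommand{\Area}{\operatorname{Area}}

\title{Circle Packing and Random Walk on\\
Unimodular Triangulations: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angel, Hutchcroft, Nachmias and Ray proved that, for a unimodular random
plane triangulation, having a circle packing that fills the plane, having
mean degree six, and being invariantly amenable are the same thing. We give
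a short proof, in which amenability is obtained by cutting the packing along
random lines.

We also give short proofs of their results on the random walk in the
hyperbolic case: convergence to the unit circle, identification of the
Poisson boundary, and positive speed. The boundary theory is obtained under
the moment condition $\E[\deg\log\deg]<\infty$ in place of
$\E[\deg^2]<\infty$, and the speed is bounded below in terms of the mean
degree alone.
\end{abstract}

\section{Introduction}

A \textbf{circle packing} of a planar graph represents its vertices by discs
with disjoint interiors, two of which touch exactly when the vertices are
neighbours. In this paper a \textbf{plane triangulation} is an infinite,
simple, locally finite, one-ended planar triangulation. By work of He and
Schramm \cite{HS93,HS95}, every plane triangulation has a packing that fills
either the plane $\C$ or the unit disc $\D$. It is called \textbf{CP
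parabolic} in the first case and \textbf{CP hyperbolic} in the second.

When degrees are bounded, the packing describes the large-scale behaviour of
the random walk \cite{HS95,BS96,ABGN}. Angel, Hutchcroft, Nachmias and Ray
\cite{AHNR16} discovered that for random triangulations the degree bound can
be traded for \emph{unimodularity}. Our purpose is to give simpler proofs of
their three main theorems. The first is the following dichotomy.

\begin{thm}[{\cite[Theorem 1.1]{AHNR16}}]\label{thm:type}
An ergodic unimodular random plane triangulation $(G,\rho)$ satisfies exactly
one of the following.
\begin{enumerate}\itemsep0em
\item $G$ is a.s.\ CP parabolic, $\E[\deg\rho]=6$, and $(G,\rho)$ is
  invariantly amenable.
\item $G$ is a.s.\ CP hyperbolic, $\E[\deg\rho]\in(6,\infty]$, and
  $(G,\rho)$ is invariantly non-amenable.
\end{enumerate}
\end{thm}

Two steps of the original proof are already short, and we keep them: a
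transport of angles computes the mean degree, and Euler's formula gives
non-amenability when the mean degree exceeds six. The substantial step is
that parabolic triangulations are amenable. In \cite{AHNR16} this is proved
in contrapositive form. An iterative construction of Benjamini, Lyons and
Schramm \cite{BLS} produces a non-amenable percolation of bounded degree.
This subgraph is transient, so it has finite vertex extremal length to
infinity, and the type criterion of \cite{HS95} then shows that $G$ is CP
hyperbolic. (The dichotomy was later extended to general maps in
\cite{AHNR18}.)

We replace this chain by one direct construction. Throw random lines onto the
packing and record the \emph{order} in which the edges are cut. The law of
this order does not depend on the scale of the packing, and it yields the
required finite clusters at once. The closest precedent we know is the use of
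random dyadic systems by Gwynne, Miller and Sheffield \cite{GMS} to partition
environments that are defined only up to scaling. Cutting a finite packing at
random to find a separator goes back to \cite{MTTV}.

\paragraph{Boundary theory.}
Given a packing in $\D$, let $z(v)$ and $r(v)$ denote the Euclidean centre
and radius of the disc of $v$. Let $z_h(v)$ and $r_h(v)$ denote its centre
and radius for the hyperbolic metric $\dhyp$, with length element
$2|dz|/(1-|z|^2)$. We write $P_v$ and $E_v$ for the law and expectation,
given $G$, of the simple random walk $(X_n)$ started at $v$.

\begin{thm}\label{thm:boundary}
Let $(G,\rho)$ be a CP hyperbolic unimodular random plane triangulation with
$\E[\deg\rho\,\log\deg\rho]<\infty$, packed in $\D$. For almost every
$(G,\rho)$ and every starting vertex of the walk:
\begin{enumerate}\itemsep0em
\item the sequences $z(X_n)$ and $z_h(X_n)$ a.s.\ have a common limit
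  $\Xi\in\partial\D$;
\item the law of $\Xi$ is non-atomic and its support is $\partial\D$;
\item every bounded harmonic function on $G$ has the form
  $v\mapsto E_v[g(\Xi)]$ with $g:\partial\D\to\R$ bounded and Borel.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:speed}
If in addition $\E[\deg^2\rho]<\infty$, then almost surely the two limits
\[
\lim_{n\to\infty}\frac{\dhyp(z_h(\rho),z_h(X_n))}{n}
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{-\log r(X_n)}{n}
\]
exist and have the same positive value, whichever packing is used. In the
ergodic case this value is a constant, and is at least
$\bigl(\frac12-\frac{3}{\E[\deg\rho]}\bigr)^2$.
\end{thm}

These are Theorems 1.3 and 1.4 of \cite{AHNR16}, with two improvements. The
explicit bound on the speed does not appear there. Also, Theorem
\ref{thm:boundary} is proved there assuming a second moment, and the authors
ask whether that assumption can be reduced.

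Both theorems rest on the exponential decay of $r(X_n)$. The proof of this in
\cite{AHNR16} uses the percolation of \cite{BLS} again, bounds the spectral
radius of the walk induced on it, and controls the excursions away from it
with the Ring Lemma. We use none of these. The angles of the packing define a
bounded flow with divergence $(\deg-6)/2$, and decay follows by applying
Azuma's inequality to this flow forwards and backwards in time. The use of
two martingales in opposite directions is due to Lyons and Zheng \cite{LZ};
Peyre \cite{Peyre} applied it to bound transition probabilities.

The identification of the Poisson boundary in \cite{AHNR16} was streamlined
by Hutchcroft and Peres \cite[Theorem 1.3]{HP}, who showed that it needs only
planarity, convergence, and the absence of atoms. Both proofs estimate the
probability that a fresh walk started at $X_n$ hits a given path. We need no
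estimate at all. The result follows from the non-planarity of $K_{3,3}$,
through a graph version of Bagemihl's ambiguous point theorem \cite{Bag}.

Our proof of item 2 of Theorem \ref{thm:boundary} shortens that of
\cite{AHNR16} but keeps its two geometric ideas: sending an atom to infinity,
and drawing a geodesic over each gap in the support. The comparison of radii
with area, which appears in the proof of decay, is also used there. No result
of \cite{AHNR16}, \cite{AHNR18} or \cite{HP} is assumed below.

\paragraph{Organization of the paper.}
Section \ref{sec:background} lists the definitions and standard facts that we
use. Theorems \ref{thm:type}, \ref{thm:boundary} and \ref{thm:speed} are
proved in Sections \ref{sec:type}, \ref{sec:boundary} and \ref{sec:speed}
respectively. Section \ref{sec:problems} records a remaining question.

\section{Background and Definitions}\label{sec:background}

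\subsection{Unimodularity, reversibility and ergodicity}

A random rooted graph $(G,\rho)$, possibly carrying marks or a map structure,
is \textbf{unimodular} if it obeys the \textbf{mass transport principle}
\[
\E\sum_v f(G,\rho,v)=\E\sum_v f(G,v,\rho)
\]
for all Borel $f\ge0$ that depend only on the isomorphism class of their
argument. We read $f(G,u,v)$ as the mass sent from $u$ to $v$. The graph is
\textbf{ergodic} if events that do not depend on the root have probability
$0$ or $1$. We use the following facts from \cite[\S2 and \S4]{AL}.
\begin{itemize}\itemsep0em
\item A property that holds a.s.\ at the root holds a.s.\ at every vertex.
\item Every unimodular law is a mixture of ergodic ones.
\item Suppose $\E[\deg\rho]<\infty$, and let $\widehat\P$ be the law $\P$
  biased by $\deg\rho$; the two laws have the same null sets. Let
  $(X_n)_{n\ge0}$ and $(X_{-n})_{n\ge0}$ be independent walks from $\rho$.
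  Under $\widehat\P$, the law of $(G,(X_n)_{n\in\Z})$ is invariant under
  shifting and reversing time. The shift is ergodic if $(G,\rho)$ is.
\end{itemize}
Recall also that $Y_n/n\to0$ a.s.\ for any stationary integrable sequence
$(Y_n)$, by Borel--Cantelli.

\subsection{Invariant amenability}

A \textbf{percolation} is a random subgraph $\omega$ of $G$ such that
$(G,\rho,\omega)$ is unimodular. Write $K(v)$ for the vertex set of the
cluster of $v$, taken to be $\{v\}$ if $v\notin\omega$, and call $\omega$
\textbf{finitary} if all clusters are a.s.\ finite. Let $\partial K$ be the
set of edges of $G$ joining $K$ to its complement. Then $(G,\rho)$ is
\textbf{invariantly amenable} if
\[
\inf\Bigl\{\E\frac{|\partial K(\rho)|}{|K(\rho)|}:
\omega\text{ a finitary percolation}\Bigr\}=0,
\]
and \textbf{invariantly non-amenable} otherwise. If $\omega$ is finitary and
$\varphi(v)=\varphi(G,v,\omega)\ge0$, then letting each $u$ spread the mass
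$\varphi(u)$ evenly over its cluster gives
\begin{equation}\label{eq:average}
\E\Bigl[\frac1{|K(\rho)|}\sum_{v\in K(\rho)}\varphi(v)\Bigr]
=\E[\varphi(\rho)].
\end{equation}

\subsection{Circle packings}

The \textbf{carrier} of a packing of a triangulation is the union of its
discs and of the interstices corresponding to faces. A packing is \textbf{in}
a domain if that domain is its carrier.

\begin{thm}[Existence and rigidity \cite{HS93,HS95,Schramm}]\label{thm:HS}
Every plane triangulation has a packing in exactly one of $\C$ and $\D$. The
packing is unique up to M\"obius transformations and reflections that
preserve its carrier.
\end{thm}

Thus packings in $\C$ are unique up to similarities, and packings in $\D$ up
to hyperbolic isometries. Joining the Euclidean centres of tangent discs by
segments gives the \textbf{straight drawing} of $G$. In $\D$, joining the
hyperbolic centres by geodesics gives the \textbf{hyperbolic drawing}. In
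both drawings the faces are triangles that tile the carrier, and a compact
subset of the carrier meets only finitely many of them.

We call a quantity computed from a packing \textbf{canonical} if it does not
depend on which packing of $G$ is used. Such quantities may be used in mass
transports. There is no difficulty with measurability: the packing normalised
at an oriented edge is the unique solution of a Borel condition, so it is a
Borel function of the rooted map by the Lusin--Souslin theorem.

The next result is needed only in Section \ref{sec:speed}.

\begin{thm}[Sharp Ring Lemma \cite{Hansen}]\label{thm:ring}
There is an absolute constant $C$ such that $r(u)\le e^{C\deg u}\,r(v)$ for
all neighbours $u,v$ in a packed plane triangulation.
\end{thm}

\section{The CP Type}\label{sec:type}

Consider a straight or hyperbolic drawing of $G$. For neighbours $u$ and $v$,
let $\beta(u,v)\in(0,2\pi)$ be the sum of the angles at $u$ in the two faces
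that contain the edge $uv$. In a hyperbolic drawing let $\Area(u)>0$ be the
total hyperbolic area of the faces at $u$. In a straight drawing set
$\Area(u)=0$. The angles around $u$ add up to $2\pi$, and the angles of all
the faces at $u$ add up to $\pi\deg u-\Area(u)$. Therefore
\begin{equation}\label{eq:angles}
\sum_{v\sim u}\beta(u,v)=4\pi,
\qquad
\sum_{v\sim u}\beta(v,u)=\pi\deg u-\Area(u)-2\pi .
\end{equation}
If the angles of the drawing are canonical, then $\beta$ is a mass transport,
and \eqref{eq:angles} gives the formula of \cite{AHNR16},
\begin{equation}\label{eq:degree}
\E[\deg\rho]=6+\tfrac1\pi\E[\Area(\rho)].
\end{equation}

\begin{prop}\label{prop:lines}
Every CP parabolic unimodular random plane triangulation has finitary
percolations $\omega_1\subseteq\omega_2\subseteq\cdots$ whose union is $G$.
\end{prop}

\begin{proof}
Take the straight drawing of a packing in $\C$. Parametrise lines as
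$\{x:\langle x,e^{i\phi}\rangle=p\}$ with $\phi\in\R/2\pi\Z$ and $p>0$, and
let $\mu=d\phi\,dp$. The measure $\mu$ is invariant under isometries, and the
set of lines meeting a segment has measure twice its length. Let lines arrive
at times $t\in(0,\infty)$ according to a Poisson process of intensity
$\mu\otimes dt$, and let $T(e)\in(0,\infty)$ be the first time a line meets
the edge $e$. Define
\[
C_e=\text{the component of $e$ in the graph formed by the edges }
\{e':T(e')\ge T(e)\},
\]
and let $\omega_n$ consist of all vertices, and of those edges $e$ for which
$C_e$ has at most $n$ edges.

\emph{Each $\omega_n$ is a percolation.} Applying a similarity of ratio
$\lambda$ to the packing has the same effect, in law, as dividing all the
times $T(e)$ by $\lambda$. This does not change the sets $C_e$. So the
conditional law of $(\omega_n)$ given $G$ is canonical, and it does not
involve the root. The mass transport principle for $(G,\rho,\omega_n)$
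follows by applying the one for $(G,\rho)$ to conditional expectations given
$G$.

\emph{Each $\omega_n$ is finitary.} Suppose that $\omega_n$ contains a
connected set of $n+1$ edges, and let $e$ minimise $T$ on this set. The whole
set then lies in $C_e$, which contradicts $e\in\omega_n$.

\emph{The union is $G$.} We must show that each $C_e$ is finite. For every
$R$ and $j\in\{0,1,2\}$, the set $\{p>R,\ |\phi-2\pi j/3|<\pi/12\}$ has
infinite $\mu$-measure. Hence almost surely, for all $R$ and all $t>0$, a
line from each of these three sets arrives before time $t$. The three lines
bound a triangle that surrounds the disc $\{|x|\le R\}$. Take $t=T(e)$, and
take $R$ so large that this disc contains $e$. No edge of $C_e$ meets the
three lines, so $C_e$ lies inside the triangle, which contains only finitely
many vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type}]
By ergodicity the CP type is almost surely constant.

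If $G$ is CP parabolic, the angles of the straight drawing are canonical, so
$\E[\deg\rho]=6$ by \eqref{eq:degree}. Consider the percolations $\omega_n$
of Proposition \ref{prop:lines}. Every edge leaving a cluster is absent from
$\omega_n$, so \eqref{eq:average} and dominated convergence give
\[
\E\frac{|\partial K(\rho)|}{|K(\rho)|}
\le\E\bigl[\deg\rho-\deg_{\omega_n}\rho\bigr]
\xrightarrow[n\to\infty]{}0 .
\]
Thus $(G,\rho)$ is invariantly amenable.

If $G$ is CP hyperbolic, the angles of the hyperbolic drawing are canonical,
so $\E[\deg\rho]>6$ by \eqref{eq:degree}. By Euler's formula, a finite set
$K$ of vertices spans at most $3|K|$ edges, whence
$\sum_{v\in K}\deg v\le 6|K|+|\partial K|$. By \eqref{eq:average}, every
finitary percolation satisfies
\[
\E\frac{|\partial K(\rho)|}{|K(\rho)|}\ge\E[\deg\rho]-6>0 .
\]
Thus $(G,\rho)$ is invariantly non-amenable.
\end{proof}

\section{Boundary Theory}\label{sec:boundary}

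In this section and the next, $(G,\rho)$ satisfies the hypotheses of Theorem
\ref{thm:boundary}. These hypotheses, and those of Theorem \ref{thm:speed},
pass to almost every ergodic component, so we may assume that $(G,\rho)$ is
ergodic. By Theorem \ref{thm:type},
\[
\kappa:=\frac12-\frac3{\E[\deg\rho]}>0 .
\]
The walk from any vertex visits any other with positive probability. By the
Markov property, it is therefore enough to prove almost sure statements about
the tail of the walk under $P_\rho$.

\subsection{Convergence of the walk}

\begin{lemma}\label{lem:decay}
Almost surely, $\limsup_{n\to\infty}\frac1n\log r(X_n)\le-\kappa^2$.
\end{lemma}

\begin{proof}
Let $a(u)=\frac12-\frac3{\deg u}$. Under $\widehat\P$ the mean of $a(\rho)$
is $\kappa$ and $\log\deg\rho$ is integrable. So for almost every $(G,\rho)$
we have, $P_\rho$-almost surely,
\begin{equation}\label{eq:ergodic}
\frac1n\sum_{i<n}a(X_i)\to\kappa
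\qquad\text{and}\qquad
\frac1n\log\deg X_n\to0 .
\end{equation}
Fix such a rooted graph, and any packing of it in $\D$. Using the angles of
the \emph{straight} drawing, which need not be canonical, put
\[
\theta(u,v)=\frac{\beta(v,u)-\beta(u,v)}{2\pi}.
\]
Then $\theta$ is antisymmetric and $|\theta|\le1$. By \eqref{eq:angles}, the
average of $\theta(u,v)$ over the neighbours $v$ of $u$ is $a(u)$. For a path
$x_0,\dots,x_n$ define
\[
M(x_0,\dots,x_n)=\sum_{i<n}\bigl[\theta(x_i,x_{i+1})-a(x_i)\bigr].
\]
From any starting vertex $v$, the process $M(X_0,\dots,X_n)$ is a martingale,
and given the past each increment lies in an interval of length $2$. The
Azuma--Hoeffding inequality gives, for all $t>0$,
\begin{equation}\label{eq:azuma}
P_v\bigl(|M(X_0,\dots,X_n)|\ge tn\bigr)\le2e^{-t^2n/2}.
\end{equation}
In particular $M(X_0,\dots,X_n)/n\to0$ almost surely. On the other hand,
since $\theta$ is antisymmetric,
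\[
M(X_0,\dots,X_n)+M(X_n,\dots,X_0)=-\sum_{i<n}\bigl[a(X_i)+a(X_{i+1})\bigr].
\]
By \eqref{eq:ergodic}, it follows that $M(X_n,\dots,X_0)/n\to-2\kappa$. So if
we fix $t\in(0,2\kappa)$, the event
\[
A_n=\bigl\{|M(X_n,\dots,X_0)|\ge tn\bigr\}
\]
almost surely occurs for all large $n$.

This event says that the reversed path is an exponentially unlikely one for
the walk started at $X_n$. Indeed, reversing paths and using
\eqref{eq:azuma},
\begin{align*}
P_\rho(X_n=v,\ A_n)
&=\frac{\deg v}{\deg\rho}\,
  P_v\bigl(X_n=\rho,\ |M(X_0,\dots,X_n)|\ge tn\bigr)\\
&\le2e^{-t^2n/2}\deg v .
\end{align*}
Comparing areas gives $\sum_vr(v)^2\le1$, and hence
\[
E_\rho\Bigl[\frac{r(X_n)^2}{\deg X_n}\,\mathbf 1_{A_n}\Bigr]
\le2e^{-t^2n/2}.
\]
By Markov's inequality and Borel--Cantelli, almost surely
$r(X_n)^2\le n^2e^{-t^2n/2}\deg X_n$ for all large $n$. Together with
\eqref{eq:ergodic} this gives $\limsup\frac1n\log r(X_n)\le-t^2/4$. Now let
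$t\uparrow2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}, item 1]
By Lemma \ref{lem:decay}, the step lengths
$|z(X_{n+1})-z(X_n)|=r(X_n)+r(X_{n+1})$ are summable, so $z(X_n)$ converges.
Since $r(X_n)\to0$, the walk visits each vertex finitely often, so the limit
lies on $\partial\D$. Finally, $|z_h(X_n)-z(X_n)|\le r(X_n)\to0$.
\end{proof}

\subsection{Atoms and support of the exit measure}

Let $\nu_v$ be the law of $\Xi$ under $P_v$. By the Markov property these
measures all have the same null sets, and so the same atoms and the same
support $S$. If the packing is moved by a hyperbolic isometry, they are moved
by its extension to $\partial\D$.

\begin{proof}[Proof of Theorem \ref{thm:boundary}, item 2]
Let $\Xi_+$ and $\Xi_-$ be the limits of $z(X_n)$ as $n\to+\infty$ and
$n\to-\infty$. The event $\{\Xi_+=\Xi_-\}$ is canonical and shift-invariant,
so it has probability $0$ or $1$. Its conditional probability given
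$(G,\rho)$ is $\sum_\xi\nu_\rho(\{\xi\})^2$. Hence either $\nu_\rho$ is a.s.\
non-atomic, or $S$ is a.s.\ a single point.

In the second case, apply a M\"obius map that takes $\D$ to the upper
half-plane and $S$ to $\infty$. By rigidity, the resulting packing is
determined by $G$ up to isometries of the hyperbolic half-plane that fix
$\infty$. These are Euclidean similarities, so the angles of its straight
drawing are canonical. Then \eqref{eq:degree} gives $\E[\deg\rho]=6$,
contradicting Theorem \ref{thm:type}. So there are no atoms.

It follows that each component $I$ of $\partial\D\setminus S$ is an arc with
distinct endpoints. Let $\gamma_I$ be the geodesic joining them, and let
$H_I$ be the open region between $\gamma_I$ and $I$. These regions are
disjoint. If $z_h(u)\in H_I$, let $p(u)$ be the point of $\gamma_I$ nearest
to $z_h(u)$. Let $u$ divide one unit of mass equally among the vertices $v$
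for which $z_h(v)$ is nearest to $p(u)$. All distances here are hyperbolic,
so the transport is canonical. No vertex sends more than one unit, so almost
surely every vertex receives finite mass.

Suppose that some arc $I$ exists, and pick $\xi\in I$. There are distinct
vertices $u_k$ with $z_h(u_k)\to\xi$, because the straight triangles tile
$\D$ and, as $\sum_v r(v)^2\le1$, only finitely many have diameter above any
given $\varepsilon>0$. We may assume that all $z_h(u_k)$ lie in $H_I$. The
points $p(u_k)$ converge to a point of $\gamma_I$: in the half-plane model
with $\gamma_I$ as the imaginary axis, the projection is $w\mapsto i|w|$ and
$\xi$ is a non-zero real number. So the infinitely many vertices $u_k$ send
all their mass into one finite set, a contradiction. Thus $S=\partial\D$.
\end{proof}

\subsection{The Poisson boundary}

The next lemma is deterministic, and is the analogue for graphs of Bagemihl's
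theorem \cite{Bag}. Given a function $h$ on the vertices of $G$, call
$\xi\in\partial\D$ \textbf{ambiguous} if there are two infinite paths in $G$
along both of which $z$ tends to $\xi$, and along which $h$ tends to two
different real limits.

\begin{lemma}\label{lem:ambiguous}
Every real function $h$ on the vertices of $G$ has at most countably many
ambiguous points.
\end{lemma}

\begin{proof}
Say that a subgraph \emph{reaches} $\xi$ if it contains an infinite path
along which $z\to\xi$. If $\xi$ is ambiguous, take a rational $q$ strictly
between the two limits. Then $\xi$ is reached both by a component of the
subgraph induced by $\{h<q\}$ and by a component of the subgraph induced by
$\{h>q\}$. There are countably many such pairs of components. So it suffices
to show that two vertex-disjoint connected subgraphs cannot both reach three
distinct points $\xi_1,\xi_2,\xi_3\in\partial\D$.

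Suppose that a connected subgraph reaches these three points. Erasing loops
and passing to tails, we find in it three disjoint simple rays that tend to
them. Extend the union of the rays to a spanning tree of the subgraph. In
this tree there is a vertex from which three otherwise disjoint rays lead to
$\xi_1,\xi_2,\xi_3$. In the straight drawing, each of these rays together
with its limit point is an arc.

Do this in both subgraphs, and also join each $\xi_i$ to $\infty$ radially,
outside the disc. The nine arcs form an embedding of $K_{3,3}$ in the sphere,
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}, item 3]
Let $h$ be bounded and harmonic. By martingale convergence, $L=\lim h(X_n)$
exists almost surely, and $h(v)=E_v[L]$ for every $v$. Let $g$ be a bounded
Borel function with $g(\Xi)=E_\rho[L\mid\Xi]$.

Take two walks from $\rho$ that have the same limit $\Xi$ and are
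conditionally independent given $\Xi$. Let $L$ and $L'$ be the limits of $h$
along them. Since $\nu_\rho$ has no atoms, Lemma \ref{lem:ambiguous} shows
that $\Xi$ is almost surely not ambiguous. Hence $L=L'$ almost surely. So the
conditional variance of $L$ given $\Xi$ is zero, which means that $L=g(\Xi)$
almost surely. This holds under $P_\rho$, hence under every $P_v$, and so
$h(v)=E_v[g(\Xi)]$.
\end{proof}

\section{Hyperbolic Speed and the Rate of Decay}\label{sec:speed}

We apply Kingman's theorem to the hyperbolic distance, and then compare this
distance with $-\log r$. Suppose a disc has hyperbolic radius $s$, and its
hyperbolic centre is at distance $d$ from the origin. Then its Euclidean
radius is
\begin{equation}\label{eq:radius}
r=\frac12\Bigl(\tanh\frac{d+s}2-\tanh\frac{d-s}2\Bigr)
=\frac{\sinh s}{\cosh d+\cosh s}.
\end{equation}
In particular $r\le\tanh(s/2)$, with equality when $d=0$.

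\begin{proof}[Proof of Theorem \ref{thm:speed}]
The quantities $r_h(v)$ and $F(v)=\log\tanh(r_h(v)/2)$ are canonical. Given
neighbours $u$ and $v$, consider a packing in which the disc of $u$ is
centred at the origin. Then $\log r(u)=F(u)$, $\log r(v)\le F(v)$, and
$r(u)+2r(v)\le1$. Theorem \ref{thm:ring} therefore gives
\[
F(u)-F(v)\le C\deg u,
\qquad
e^{r_h(u)}=1+\frac{2r(u)}{1-r(u)}\le1+\frac{r(u)}{r(v)}\le1+e^{C\deg u}.
\]
Since $\deg\rho$ is integrable under $\widehat\P$, so are $r_h(X_0)$ and
$F(X_1)-F(X_0)$. The latter has mean zero by reversibility. By stationarity
and the ergodic theorem, almost surely
\begin{equation}\label{eq:sublinear}
r_h(X_n)/n\to0\qquad\text{and}\qquad F(X_n)/n\to0 .
\end{equation}

The array $D_{m,n}=\dhyp(z_h(X_m),z_h(X_n))$ is canonical, subadditive, and
stationary under $\widehat\P$, and $D_{0,1}=r_h(X_0)+r_h(X_1)$ is integrable.
By Kingman's subadditive ergodic theorem, $D_{0,n}/n$ converges almost surely
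to a constant $\ell$, which does not depend on the packing.

Now fix any packing. Use \eqref{eq:radius}, together with
$\sinh s=2\cosh^2(s/2)\tanh(s/2)$ and
$\frac12e^d\le\cosh d+\cosh s\le2e^{d+s}$, to see that every vertex satisfies
\[
\bigl|\log r(v)+\dhyp(0,z_h(v))\bigr|\le|F(v)|+2r_h(v)+2\log2 .
\]
The difference between $\dhyp(0,z_h(X_n))$ and $D_{0,n}$ is bounded, so
\eqref{eq:sublinear} gives $-\frac1n\log r(X_n)\to\ell$. Finally,
$\ell\ge\kappa^2>0$ by Lemma \ref{lem:decay}.
\end{proof}

\section{An Open Problem}\label{sec:problems}

The logarithm in the hypothesis of Theorem \ref{thm:boundary} was used only
for the second limit in \eqref{eq:ergodic}. The following part of the moment
question in \cite{AHNR16} is not settled here.

\begin{problem}
Does the walk converge to $\partial\D$ whenever $\E[\deg\rho]<\infty$?
\end{problem}

\end{document}
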